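\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\vec{n}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\bz}{\bar z}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{Sharp Energy Estimates for the Tracefree Curvature\\ of Willmore Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal form of the $\varepsilon$-regularity for the tracefree curvature of a conformal Willmore disk in $\R^3$. The $L^2$-norm of this curvature controls it pointwise as soon as its energy is below $8\pi$. The constant is of order $\sqrt{\Lambda/\log\Lambda}$, where $\Lambda$ bounds the gradient of the conformal factor in $L^1$. Both the threshold and the order are sharp. The hypothesis on the conformal factor can be replaced by a weaker, M\"obius invariant one, but it cannot be removed: we construct non-umbilic Willmore immersions of the whole plane with arbitrarily small energy.
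\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Willmore Energy}

Let $\Phi$ be an immersion of an oriented surface $\Sigma$ into $\R^3$. We write $g$ for its induced metric, $\n$ for its Gauss map, $A$ for its second fundamental form, $H=\frac12\mathrm{Tr}_gA$ for its mean curvature, and $\Ar=A-Hg$. The energy $\int_\Sigma|\Ar|_g^2\,d\mathrm{vol}_g$ is invariant under M\"obius transformations. Its critical points, the Willmore immersions, are the solutions of
\begin{equation}\label{willmore}
\Delta_gH+|\Ar|_g^2H=0 .
\end{equation}

The analysis of \eqref{willmore} rests on small energy estimates. E. Kuwert and R. Sch\"atzle \cite{KS} proved such estimates, for $A$ and for $\Ar$, on preimages of balls of $\R^3$. T. Rivi\`ere \cite{Ri} proved one for $A$ on conformal disks, and versions adapted to $H$ are due to N. Marque \cite{Ma} and to A. Michelat and T. Rivi\`ere \cite{MR}. The estimate for $\Ar$ on conformal disks was obtained by Y. Bernard, P. Laurain and N. Marque \cite{BLM}. It has since been a tool in D. Martino's work on energy quantization and on branched Willmore spheres \cite{Mar1,Mar2}; see also the survey \cite{LMR}. Our purpose is to find its sharp form.

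\subsection{Conformal Weak Willmore Immersions}

We denote by $\D_\rho(x)\subset\C$ the disk of center $x$ and radius $\rho$, and set $\D_\rho=\D_\rho(0)$, $\D=\D_1$. Integrals over planar sets are taken against the Lebesgue measure. For a conformal immersion we write $g=e^{2\lambda}|dz|^2$, so that the energy density is $|\Ar e^{-\lambda}|^2$.

As in \cite{BLM}, $\mathcal E(\D)$ is the set of Lipschitz maps $\D\to\R^3$ whose induced metric is uniformly equivalent to the flat one and whose Gauss map is in $W^{1,2}$. A conformal map in $\mathcal E(\D)$ is a weak Willmore immersion if it solves the divergence form of \eqref{willmore} found in \cite{Ri}. Such maps are smooth in $\D$ by \cite{Ri}, so all our computations are classical. To our knowledge, the best available estimate for $\Ar$ in this setting is the following.

\begin{theo*}[\cite{BLM}]
Let $\Phi\in\mathcal E(\D)$ be a conformal weak Willmore immersion with
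\begin{equation}\label{old}
\int_\D|\nabla\n|^2\le C_0,\qquad \|\nabla\lambda\|_{L^{2,\infty}(\D)}\le C_0 .
\end{equation}
If $\|\Ar e^{-\lambda}\|_{L^2(\D)}\le\varepsilon_0(C_0)$, then $\|\Ar e^{-\lambda}\|_{L^\infty(\D_{1/2})}\le C(C_0)\|\Ar e^{-\lambda}\|_{L^2(\D)}$.
\end{theo*}

Neither $\varepsilon_0(C_0)$ nor $C(C_0)$ is quantified there. Moreover the conclusion is M\"obius invariant while \eqref{old} is not, so it is natural to ask whether \eqref{old} is needed at all.

\subsection{Hopf Differential and Schwarzian}

We use the invariants of F. Burstall, F. Pedit and U. Pinkall \cite{BPP}:
\begin{equation}\label{defks}
\kappa:=e^{-\lambda}\langle\Phi_{zz},\n\rangle,\qquad s:=\lambda_{zz}-\lambda_z^2+He^\lambda\kappa .
\end{equation}
Here $\kappa$ is the conformal Hopf differential and $2s$ is the Schwarzian derivative of $\Phi$. M\"obius transformations of the target preserve $s$ and, up to sign, $\kappa$. One has
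$$|\Ar e^{-\lambda}|^2=8|\kappa|^2 .$$

\begin{prop}[\cite{BPP}, section 3 and theorem 3.1]\label{BPP}
A smooth conformal immersion is Willmore if and only if
\begin{equation}\label{S}
\kappa_{\bz\bz}+\bar s\,\kappa=0,\qquad s_{\bz}=\bar\kappa\,\kappa_z+3\kappa\,\bar\kappa_z ,
\end{equation}
where $\bar\kappa_z=\overline{\kappa_{\bz}}$. Conversely, every smooth solution of \eqref{S} on a disk or on $\C$ comes from a conformal Willmore immersion into $\s^3$, unique up to M\"obius transformations.
\end{prop}

In the converse, a lift of the immersion to the light cone of $\R^{4,1}$ and its first derivatives are part of a frame. This frame solves a linear first order system whose coefficients are polynomials in $\kappa,\kappa_{\bz},s$ and their conjugates. The image of the immersion has measure zero in $\s^3$, so a stereographic projection turns it into an immersion into $\R^3$.

By a \emph{solution} we always mean a smooth solution of \eqref{S}. Solutions are preserved by the rescaling
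\begin{equation}\label{scale}
(\kappa,s)\longmapsto\big(\rho\,\kappa(x+\rho\,\cdot),\ \rho^2s(x+\rho\,\cdot)\big).
\end{equation}
Up to a constant factor, R. Bryant's quartic \cite{Br} is
$$Q:=\kappa\kappa_{z\bz}-\kappa_z\kappa_{\bz}+\kappa^2|\kappa|^2 .$$
It is holomorphic (see the Appendix). Where $\kappa\ne0$, its definition gives
\begin{equation}\label{palmer}
\Delta\log|\kappa|^2=-8|\kappa|^2+8\Re(Q/\kappa^2),
\end{equation}
which is B. Palmer's formula for the curvature of the conformal Gauss map (\cite{Pa}, see also \cite{MM}).

\subsection{Summary of Main Results}

Our main result is the following.

\begin{theo}\label{main1}
Let $\delta>0$ and $\Lambda\ge2$. Let $\Phi\in\mathcal E(\D)$ be a conformal weak Willmore immersion such that
\begin{equation}\label{energy}
\int_\D|\Ar e^{-\lambda}|^2\le8\pi-\delta
\end{equation}
and
\begin{equation}\label{lambda}
\|\nabla\lambda\|_{L^1(\D)}\le\Lambda .
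\end{equation}
Then, with a constant $C(\delta)$ depending only on $\delta$,
\begin{equation}\label{est}
\|\Ar e^{-\lambda}\|_{L^\infty(\D_{1/2})}\le C(\delta)\sqrt{\frac{\Lambda}{\log\Lambda}}\;\|\Ar e^{-\lambda}\|_{L^2(\D)} .
\end{equation}
\end{theo}

Since $L^{2,\infty}(\D)\subset L^1(\D)$, this contains the theorem of \cite{BLM}, with a threshold independent of $C_0$. We deduce it from a M\"obius invariant statement.

\begin{theo}\label{main2}
Theorem \ref{main1} remains true if \eqref{lambda} is replaced by $\displaystyle\int_{\D_{3/4}}|s|^{1/2}\le\Lambda$.
\end{theo}

Neither the threshold nor the order in $\Lambda$ can be improved, even if one also bounds the total curvature.

\begin{theo}\label{sharp}
\begin{enumerate}
\item There are conformal Willmore immersions $\Phi_k\in\mathcal E(\D)$ with $|\nabla\lambda_k|\le2/|z|$ and $\int_\D|\nabla\n_k|^2=\int_\D|\Ar_ke^{-\lambda_k}|^2<8\pi$, such that $|\Ar_ke^{-\lambda_k}|(0)\to\infty$.
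\item There is $c_0>0$ with the following property. For all $\Lambda\ge50$ and $\varepsilon>0$ there is a non-umbilic conformal Willmore immersion $\Phi\in\mathcal E(\D)$ with $\|\nabla\lambda\|_{L^\infty(\D)}\le\Lambda/\pi$, $\int_\D|\nabla\n|^2\le\varepsilon$, and
$$\|\Ar e^{-\lambda}\|_{L^\infty(\D_{1/2})}\ge c_0\sqrt{\frac{\Lambda}{\log\Lambda}}\;\|\Ar e^{-\lambda}\|_{L^2(\D)} .$$
\end{enumerate}
\end{theo}

Finally, small energy alone gives no pointwise bound of any kind.

\begin{theo}\label{entire}
For every $\varepsilon>0$ there is a smooth conformal Willmore immersion $\Phi:\C\to\R^3$ with $\Ar(0)\neq0$ and $\int_\C|\Ar e^{-\lambda}|^2<\varepsilon$. In particular the disks $\Phi(R\,\cdot)|_\D$ all have energy less than $\varepsilon$, while the value of $|\Ar e^{-\lambda}|$ at their center tends to infinity with $R$.
\end{theo}

We give two applications. The first concerns the conformal Gauss map $Y$, a weakly conformal harmonic map into the de Sitter space of $\R^{4,1}$. It sharpens the Lorentzian $\varepsilon$-regularity of \cite{BLM}.

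\begin{cor}\label{lorentz}
Let $Y$ be the conformal Gauss map of a conformal weak Willmore immersion satisfying \eqref{lambda}, with $\Lambda\ge2$. If $\int_\D\langle\nabla Y,\nabla Y\rangle_{4,1}\le8\pi-\delta$, then
$$\sup_{\D_{1/2}}\langle\nabla Y,\nabla Y\rangle_{4,1}\le C(\delta)\frac{\Lambda}{\log\Lambda}\int_\D\langle\nabla Y,\nabla Y\rangle_{4,1}.$$
For general weakly conformal harmonic maps into de Sitter space, smallness of the Lorentzian energy does not bound its density at interior points.
\end{cor}

The second is a gap statement which assumes neither completeness nor finite total curvature.

\begin{cor}\label{gap}
A smooth conformal Willmore immersion $\Phi:\C\to\R^3$ with
$$\int_\C|\Ar e^{-\lambda}|^2<8\pi\qquad\text{and}\qquad\liminf_{R\to\infty}\frac1{R^3\log R}\int_{\D_R}|\nabla\lambda|=0$$
is totally umbilic.
\end{cor}

Our proofs use neither the theorem of \cite{BLM} nor energy quantization. The constant $C(\delta)$ comes from a compactness argument, and we do not determine its growth as $\delta\to0$.

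\section{Proof of the Main Theorems}

The argument is organized as follows.
\begin{itemize}
\item We bound $Q$ and $s_{\bz}$ by the energy, with weights given by the size of $s$.
\item We prove a lower bound for the mass of entire solutions of the Liouville equation. It is responsible for the threshold $8\pi$.
\item On a disk of radius $R$ where $|s|\le R^2$, we show that $s$ is close to a quadratic polynomial. This forces $Q$ to be smaller than expected by a factor $\log R$, and a blow-up argument transfers the gain to $\kappa$.
\item A covering by rescaled disks yields theorems \ref{main1} and \ref{main2}. We then construct the examples.
\end{itemize}
We write $\T f(z)=\frac1\pi\int_\C\frac{f(\zeta)}{z-\zeta}$ for the Cauchy transform, so that $(\T f)_{\bz}=f$.

\subsection{Controlling \texorpdfstring{$Q$}{Q}}

\begin{lem}\label{local}
Let $(\kappa,s)$ be a solution on $\D_\rho(z)$ with $|s|\le\rho^{-2}$ and $\int|\kappa|^2\le\pi$. Then
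$$|\kappa(z)|^2+\rho^2|\nabla\kappa(z)|^2+\rho|s_{\bz}(z)|+\rho^2|Q(z)|\le\frac C{\rho^2}\int_{\D_\rho(z)}|\kappa|^2 .$$
The bounds on $\kappa$ and $\nabla\kappa$ only require $|s|\le\rho^{-2}$ and the first equation of \eqref{S}.
\end{lem}

\begin{proof}
By \eqref{scale} we may take $z=0$ and $\rho=1$. The operator $\partial_{\bz}^2$ is elliptic, so interior estimates give $\|\kappa\|_{W^{2,4}(\D_{1/2})}\le C\|\kappa\|_{L^2(\D)}$. This bounds $\kappa(0)$, $\nabla\kappa(0)$, $s_{\bz}(0)$ and $\int_{\D_{1/2}}|Q|$. As $Q$ is holomorphic, the last quantity controls $Q(0)$.
\end{proof}

\begin{lem}\label{weight}
Let $\omega>0$ be continuous on $\C$, with $\frac12\le\frac{\omega(\zeta)}{\omega(z)}\le2$ whenever $|\zeta-z|\le\frac1{2\omega(z)}$. Let $U,U'$ be disks such that $\D_{1/\omega(z)}(z)\subset U'$ for all $z\in U$. Let $(\kappa,s)$ be a solution on $U'$ with $\int_{U'}|\kappa|^2\le\pi$ and $|s|\le K\omega^2$, where $K\ge1$. Then, for every $y\in\C$,
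$$\int_U\frac{|s_{\bz}(\zeta)|}{|\zeta-y|}\le C\sqrt K\int_{U'}\frac{\omega|\kappa|^2(\zeta)}{|\zeta-y|},\qquad\int_U\frac{|Q|}{\omega^2}\le CK\int_{U'}|\kappa|^2 .$$
\end{lem}

\begin{proof}
Apply lemma \ref{local} at each $z\in U$ with $\rho=(2\sqrt K\omega(z))^{-1}$, integrate, and exchange the integrals. For the first inequality, note that the average of $|\cdot-y|^{-1}$ over any disk centered at $\zeta$ is at most $C|\zeta-y|^{-1}$.
\end{proof}

We will apply these lemmas to solutions on a closed disk $\overline\D_R$, $R\ge2$, such that for some $0<E\le\pi$
\begin{equation}\label{H}
|s|\le R^2,\qquad|\kappa|^2\le E,\qquad\int_{\D_R}|\kappa|^2\le E .
\end{equation}
In this situation $\int_{\D_R}|\kappa|^2/|\zeta-y|\le CE$ for all $y$. Lemma \ref{weight} with $\omega\equiv R$, and the mean value property of $Q$, give
\begin{equation}\label{crude}
\int_{\D_{R/2}}\frac{|s_{\bz}(\zeta)|}{|\zeta-y|}\le CR\quad\text{for all }y,\qquad|Q|\le CE\quad\text{on }\D_{R/4}.
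\end{equation}
Consequently
\begin{equation}\label{P0}
P_0:=s-\T(\mathbf 1_{\D_{R/2}}s_{\bz})\ \text{ is holomorphic on }\D_{R/2},\qquad|s-P_0|\le CR\ \text{ on }\D_R .
\end{equation}

\subsection{The Mass of a Liouville Metric}

The next lemma adapts W. Ding's isoperimetric argument (see \cite{CL}) to zeros and a conical point.

\begin{lem}\label{liouville}
Let $Z\subset\C$ be finite, $z_0\in Z$, $0\le\alpha<2$ and $\tau\ge0$. Let $F\ge0$ be continuous on $\C\setminus Z$ and not identically zero. Assume that $F\le C|z-z_0|^{-\alpha}$ and that
\begin{equation}\label{Leq}
\Delta\log F=-8\tau F\quad\text{on }\{F>0\}.
\end{equation}
If $\tau=0$, then $|z-z_0|^\alpha F$ is constant. If $\tau>0$, then $\tau\int_\C F\ge\pi(1-\frac\alpha2)$.
\end{lem}

\begin{proof}
If $\tau=0$, the function $\log(|z-z_0|^\alpha F)$ is subharmonic and bounded above on $\C\setminus Z$, hence constant.

Let $\tau>0$. We may assume $\int F<\infty$. The function $f=\log F$ is smooth where it is finite. For large $|z|$ the function $f+C|\cdot-z|^2$ is subharmonic on $\D_1(z)$, so $F(z)\le C\int_{\D_1(z)}F\to0$. Hence the sets $U_t=\{f>t\}$ are bounded. Put $G(t)=8\tau\int_{U_t}F$. For a regular value $t$ we have, on $\C\setminus Z$,
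$$\Delta(f-t)_+=|\nabla f|\,\mathcal H^1|_{\{f=t\}}-8\tau F\,\mathbf 1_{U_t}.$$
Fix a small $\epsilon_0$. Test this identity against the function which, around each $z_j\in Z$, vanishes on $\D_\epsilon(z_j)$ and equals $\log(|z-z_j|/\epsilon)/\log(\epsilon_0/\epsilon)$ for $\epsilon\le|z-z_j|\le\epsilon_0$, and which equals $1$ elsewhere. The positive part of its Laplacian has mass $2\pi/\log(\epsilon_0/\epsilon)$ on each circle $\partial\D_\epsilon(z_j)$. On these circles $(f-t)_+\le\alpha\log\frac1\epsilon+C$ if $z_j=z_0$, and $(f-t)_+\le C$ otherwise. Letting $\epsilon\to0$ gives
$$\int_{\{f=t\}}|\nabla f|\le G(t)+2\pi\alpha .$$
By the coarea formula, $-G'(t)\ge8\tau e^t\int_{\{f=t\}}|\nabla f|^{-1}$ for almost every $t$. The Cauchy--Schwarz and isoperimetric inequalities then yield
$$-G'(G+2\pi\alpha)\ge32\pi\tau e^t|U_t| .$$
Integrating over $\R$, with $G_0=8\tau\int F$, we find $\frac12G_0^2+2\pi\alpha G_0\ge4\pi G_0$. Thus $G_0\ge8\pi-4\pi\alpha$.
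\end{proof}

\subsection{The Logarithmic Gain}

The following proposition is the core of the paper.

\begin{prop}\label{key}
Let $R\ge2$ and $0<E\le\pi-\delta/8$. Every solution on $\overline\D_R$ satisfying \eqref{H} obeys
$$|\kappa(0)|^2\le C(\delta)\frac E{\log R}.$$
\end{prop}

\begin{proof}
Suppose not. Writing $L=\log R$, there is then a sequence of solutions with
\begin{equation}\label{contra}
L|\kappa(0)|^2/E\longrightarrow\infty .
\end{equation}
Since $|\kappa(0)|^2\le E$, we have $R\to\infty$. We omit the index of the sequence, take it large, and pass to subsequences freely. Constants do not depend on the index.

\medskip\noindent\textbf{Step 1: a quadratic approximation of $s$.}
Let $R_1=R^{2/3}$ and $b=\T(\mathbf 1_{\D_{R_1}}s_{\bz})$. We claim that there is a polynomial $P$ of degree exactly $2$ such that
\begin{equation}\label{approx}
|P''|\le C,\qquad|s-P-b|\le C\frac{(1+|z|)^3}R\quad\text{on }\D_R .
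\end{equation}
If a function $f$ is bounded by $M$ on $\D_R$ and holomorphic on $\D_\rho$, then $|f''(0)|\le2M\rho^{-2}$, and $f$ differs from its second order Taylor polynomial at $0$ by at most $CM|z|^3\rho^{-3}$ on all of $\D_R$. Now $s-b=P_0+\T(\mathbf 1_{\D_{R/2}\setminus\D_{R_1}}s_{\bz})$. By \eqref{crude} and \eqref{P0}, the remark applies to the first term with $(M,\rho)=(CR^2,R/2)$ and to the second with $(M,\rho)=(CR,R_1)$. We let $P$ be the sum of the two Taylor polynomials, to which we add $z^2/R$ if its degree is less than $2$.

\medskip\noindent\textbf{Step 2: choice of a point and of a scale.}
Let $c$ be the critical point of $P$. If $|c|<R$, put
$$\gamma:=\Re\frac{s(c)}{\sqrt{-P''/2}}$$
for either choice of the root, and otherwise put $\gamma=0$. We may assume $\gamma\to\gamma_\infty$ in $\R/\Z$. We fix an exponent $\alpha$ such that
\begin{equation}\label{alpha}
0<\alpha<\min\Big(\frac14,\frac\delta{4\pi}\Big),\qquad\frac\alpha2\not\equiv\pm\gamma_\infty\pmod\Z .
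\end{equation}
Consider the weight
$$W(z)=\Big(\frac{1+|z-c|}{1+|c|}\Big)^\alpha\Big(1+\frac{|z|}L\Big)^{-1/2}\le L^{1/4}\Big(1+\frac{|z|}L\Big)^{-1/4}.$$
Let $x$ maximize $W|\kappa|^2$ on $\overline\D_R$, and put $m=|\kappa(x)|$. Since $W(0)=1$, \eqref{contra} gives $LW(x)m^2/E\to\infty$. In particular $W(x)\ge1/L$, because $m^2\le E$. We deduce
\begin{equation}\label{xm}
|x|\le L^6,\qquad\frac E{m^2}\le L^{5/4},\qquad\frac EL=o\big(m^2(1+|x-c|)^{1/4}\big).
\end{equation}
By maximality, on $\D_R$,
\begin{equation}\label{max}
|\kappa(z)|^2\le m^2\Big(\frac{1+|x-c|}{1+|z-c|}\Big)^\alpha\Big(1+\frac{|z-x|}L\Big)^{1/2}.
\end{equation}
Let $\ell_0>0$ be defined by $\ell_0^2\sup_{\D_{\ell_0}(x)}|P|=1$, and let $\ell_1$ be the distance from $x$ to the zeros of $P$. We set
$$r:=\min\Big(\frac{\sqrt E}m,\ \max(\ell_0,\ell_1)\Big)\le L^{5/8},\qquad\Omega^2:=r^{-2}+\sup_{\D_r(x)}|P| .$$

\medskip\noindent\textbf{Step 3: growth of $s$.}
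Define
$$t(z)=1+\frac{|z-x|}r,\qquad a^2=|P''|+R^{-1/3},\qquad\omega^2=\Omega^2t+a^2r^2t^2 .$$
Cauchy's inequalities give $r|P'(x)|\le\Omega^2$ and $r^2|P''|\le2\Omega^2$. Hence $ar\le C\Omega$, $|\nabla\omega|\le C\Omega/r$ and $|P|\le\omega^2$. Also $\omega\ge\Omega\ge1/r$, so $t$ varies by at most $\frac12$ on $\D_{1/(2\omega(z))}(z)$, and $\omega$ is admissible in lemma \ref{weight}. On $\D_{2R_1}$ the error in \eqref{approx} is at most $C(L^{18}/R+R^{-1/3}|z-x|^2)\le C\omega^2$.

Next we show that, for $y\in\D_{2R_1}$ and $t=t(y)$,
\begin{equation}\label{I}
\int_{\D_R}\frac{|\kappa|^2}{|\zeta-y|}\le C\frac{t^{1/2}}r .
\end{equation}
Let $\eta=rt^{-1/2}$. The complement of $\D_\eta(y)$ contributes at most $E/\eta$. On $\D_\eta(y)$ we have $|\zeta-x|\le rt$, so \eqref{max} gives $|\kappa|^2\le Cm^2t^{1/2}(1+rt/|\zeta-c|)^\alpha$. This disk therefore contributes at most
$$Cm^2t^{1/2}\eta\,(rt/\eta)^\alpha=Cm^2r\,t^{3\alpha/2}\le CEt^{1/2}/r,$$
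which proves \eqref{I}.

Let $K=\max(1,\sup_{\D_{2R_1}}|s|/\omega^2)$. We apply lemma \ref{weight} with $U=\D_{R_1}$ and $U'=\D_{2R_1}$, and use $\omega(\zeta)\le\omega(y)+C\Omega|\zeta-y|/r$ together with \eqref{I}. For $y\in\D_{2R_1}$ we obtain
\begin{equation}\label{J}
|b(y)|\le\int_{\D_{R_1}}\frac{|s_{\bz}|}{|\zeta-y|}\le C\sqrt K\,\frac{\omega(y)t(y)^{1/2}}r\le C\sqrt K\,\omega(y)^2 .
\end{equation}
By \eqref{approx} it follows that $K\le C+C\sqrt K$. Thus $K\le C$.

\medskip\noindent\textbf{Step 4: the quartic is negligible.}
We claim that
\begin{equation}\label{Qsmall}
\sup_{\D_L(x)}|Q|=o(m^2\Omega^2).
\end{equation}
If $r\le1/L$, then $\Omega\ge L$, and \eqref{crude} and \eqref{xm} give $|Q|\le CE\le CL^{-3/4}m^2\Omega^2$.

Assume $r>1/L$. Lemma \ref{weight} gives $\int_{\D_{R_1}}|Q|/\omega^2\le CE$. Let $z\in\D_L(x)$. On the annulus $R^{1/3}\le|\zeta-z|\le R^{1/2}$ we have $\omega(\zeta)^2\le C|\zeta-z|^2(a^2+\Omega^2r^{-1}R^{-1/3})$. The mean of $|Q|$ on each circle centered at $z$ is at least $|Q(z)|$, and the annulus has logarithmic width $L/6$. Therefore
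$$|Q(z)|\le C\frac EL\big(a^2+\Omega^2r^{-1}R^{-1/3}\big)\le C\frac EL\big(|P''|+L^2R^{-1/3}\Omega^2\big).$$
The last term is $o(m^2\Omega^2)$ by \eqref{xm}. For the first, recall that $|P''|\le C$, that $|P''|\le2\Omega^4$, and that $|P''||x-c|=|P'(x)|\le\Omega^3$. These imply $|P''|(1+|x-c|)^{2/3}\le C\Omega^2$. The last estimate in \eqref{xm} now proves \eqref{Qsmall}.

\medskip\noindent\textbf{Step 5: rescaling.}
Put
$$u=\frac{\kappa(x+r\,\cdot)}m,\qquad S=r^2s(x+r\,\cdot),\qquad\tau=m^2r^2\le E,\qquad\mu=r\Omega\ge1,\qquad c'=\frac{c-x}r .$$
Then $|u(0)|=1$, $\tau\int|u|^2\le E$, and
\begin{equation}\label{Su}
u_{\bz\bz}+\bar Su=0,\qquad S_{\bz}=\tau(\bar uu_z+3u\bar u_z).
\end{equation}
As $r=o(L)$, \eqref{Qsmall} says that, locally uniformly on $\C$,
\begin{equation}\label{Qu}
\widetilde Q:=uu_{z\bz}-u_zu_{\bz}+\tau u^2|u|^2=o(\mu^2).
\end{equation}
We write
$$S=-\mu^2p+\mu\beta,\qquad p=-\Omega^{-2}P(x+r\,\cdot),\qquad\beta=\frac r\Omega(s-P)(x+r\,\cdot).$$
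Then $\sup_\D|p|=1-\mu^{-2}$, and $\beta$ is locally bounded by \eqref{approx} and \eqref{J}. We may assume that $p\to p_\infty$, that $\tau\to\tau_\infty$, and that $\mu$ converges in $[1,\infty]$. We record four facts.

\smallskip
(a) \emph{If $\mu\to\infty$, then $p_\infty$ has no zero in $\D$. If $\tau<E$ along the sequence, then $p_\infty$ is not constant.}

Indeed, $\mu^2>2$ means $r>\ell_0$, which forces $r\le\ell_1$, and Hurwitz's theorem applies. If $\tau<E$, then $r=\max(\ell_0,\ell_1)$, so $\sup_\D|p|\ge\frac12$ and $p$ has a zero in $\overline\D$.

\smallskip
(b) \emph{On each compact set, one of the following holds along the sequence:}
$$\text{(b1)}\quad|u|^2\le1+o(1);\qquad\qquad\text{(b2)}\quad|u|^2\le C|z-c'|^{-\alpha},\ \text{ and }c'\to c_\infty\in\C .$$
\emph{The alternative and the constant do not depend on the compact set. If $\deg p_\infty=2$, then (b2) holds and $c_\infty$ is the critical point of $p_\infty$.}

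Indeed, \eqref{max} gives $|u|^2\le(1+o(1))\big(\frac{r^{-1}+|c'|}{r^{-1}+|z-c'|}\big)^\alpha$. We get (b1) if $r^{-1}+|c'|\to\infty$, and (b2) if this quantity is bounded. If $\deg p_\infty=2$, the critical point $c'$ of $p$ converges, and $|p''|=r^4|P''|/\mu^2\le Cr^4$ bounds $r$ from below.

\smallskip
(c) \emph{The sequence $u$ is bounded in $L^2_\loc$, and $\int_{\D_\rho}|u|^2/|\zeta-z|\le C(\rho)$ for all $z$ and $\rho$.} This follows from (b).

\smallskip
(d) \emph{If $\tau_\infty=0$, then $\beta$ converges locally uniformly on $\C$ to a constant $\beta_\infty$.}

Let $\Gamma$ be equal to $S_{\bz}/\mu$ on the rescaled copy of $\D_{R_1}$, and to zero elsewhere. By \eqref{approx}, $\beta=\T\Gamma+o(1)$ locally uniformly, and by \eqref{J} with $y=x$, $\int|\Gamma|/|\zeta|\le C$. So $\T(\mathbf 1_{\C\setminus\D_\rho}\Gamma)$ differs from its value at $0$ by at most $C|z|/\rho$ on $\D_{\rho/2}$. On the other hand, lemma \ref{weight} on $\D_{\rho r}(x)\subset\D_{(\rho+1)r}(x)$ and (c) give $|\T(\mathbf 1_{\D_\rho}\Gamma)|\le C(\rho)\tau\to0$. As $\rho$ is arbitrary, (d) follows.

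\medskip\noindent\textbf{Step 6: the limit solves the Liouville equation.}
Let $Z$ be empty if $\mu$ is bounded, and the zero set of $p_\infty$ if $\mu\to\infty$. By (a), $Z$ is finite and $0\notin Z$. We show that $|u|^2$ converges locally uniformly on $\C\setminus Z$ to a function $F$ satisfying \eqref{Leq} with $\tau=\tau_\infty$. In particular $F(0)=1$.

If $\mu$ is bounded, then $S$ is locally bounded. By (c) and elliptic estimates for \eqref{Su}, $(u,S)$ converges in $C^\infty_\loc(\C)$ to a limit $(u_\infty,S_\infty)$. Its quartic vanishes by \eqref{Qu}, and \eqref{Leq} follows as in \eqref{palmer}.

Assume $\mu\to\infty$. We use the classical Liouville--Green change of unknowns (see \cite{Ol}). On a disk with closure in $\C\setminus Z$, choose holomorphic roots $\sigma=\sqrt p$ converging to $\sigma_\infty=\sqrt{p_\infty}$, and primitives $\phi$ of $\sigma$. Put
$$\theta=e^{\mu(\bar\phi-\phi)},\qquad v_\pm=\frac{\theta^{\mp1}}2\Big(u\pm\frac{u_{\bz}}{\mu\bar\sigma}\Big).$$
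Then $|\theta|=1$, $\theta_{\bz}=\mu\bar\sigma\theta$ and $\theta_z=-\mu\sigma\theta$. An integration by parts shows that $\theta^{\pm2}\rightharpoonup0$ weakly. The first equation of \eqref{Su} becomes
\begin{equation}\label{dbar}
\partial_{\bz}v_\pm=-\overline{\Big(\frac{\sigma'\pm\beta}{2\sigma}\Big)}v_\pm+\overline{\Big(\frac{\sigma'\mp\beta}{2\sigma}\Big)}\theta^{\mp2}v_\mp .
\end{equation}
By (c) and lemma \ref{local} at scale comparable to $1/\mu$, $\nabla u/\mu$ is bounded in $L^2_\loc$, and hence so is $v_\pm$. The coefficients of \eqref{dbar} are locally bounded, so $v_\pm$ is bounded in $W^{1,4}_\loc$ and converges locally uniformly to some $V_\pm$. In particular $u$ is locally bounded, and so is $\nabla u/\mu$, by lemma \ref{local} again. Thus $\beta_{\bz}=S_{\bz}/\mu$ is locally bounded, and $\beta$ converges locally uniformly to some $\beta_\infty$. We have
$$u=\theta v_++\bar\theta v_-,\qquad\frac{u_{\bz}}\mu=\bar\sigma(\theta v_+-\bar\theta v_-),\qquad\frac{u_z}\mu=-\sigma(\theta v_+-\bar\theta v_-)+o(1),$$
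the last error being measured in $L^4_\loc$. We insert these in
$$\widetilde Q=(uu_{\bz})_z-2u_zu_{\bz}+\tau u^2|u|^2,\qquad\mu\beta_{\bz}=\tau(|u|^2)_z+2\tau u\,\overline{u_{\bz}},$$
and pass to the limit in the sense of distributions. With \eqref{Qu} and \eqref{dbar} we obtain
\begin{equation}\label{limit}
\begin{gathered}
V_+V_-=0,\qquad\partial_{\bz}\beta_\infty=2\tau_\infty\sigma_\infty\big(|V_+|^2-|V_-|^2\big),\\
\partial_{\bz}V_\pm=-\overline{\Big(\frac{\sigma_\infty'\pm\beta_\infty}{2\sigma_\infty}\Big)}V_\pm .
\end{gathered}
\end{equation}
By the last equation, $V_\pm$ is a holomorphic function times a nonvanishing continuous one. So one of $V_+,V_-$ vanishes identically, and after changing the sign of $\sigma$ we may assume $V_-=0$. Then $|u|^2\to F=|V_+|^2$ locally uniformly. Where $F>0$,
$$\Delta\log F=-8\Re\overline{\Big(\frac{\partial_{\bz}\beta_\infty}{2\sigma_\infty}\Big)}=-8\tau_\infty F .$$
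A diagonal argument over countably many disks gives the claim.

On each of these disks, $F$ either vanishes identically or has isolated zeros. Since $\C\setminus Z$ is connected and $F(0)=1$, the zeros are isolated everywhere. Hence on each disk exactly one of the two roots $\sigma_\infty$ satisfies $u_{\bz}/\mu-\bar\sigma_\infty u\to0$. These roots fit together on $\C\setminus Z$, and we conclude:
\begin{equation}\label{square}
\text{if }\mu\to\infty,\text{ then }p_\infty\text{ is the square of a polynomial }\sigma_\infty .
\end{equation}

\medskip\noindent\textbf{Step 7: conclusion.}
We apply lemma \ref{liouville}, with exponent $0$ in case (b1), and with exponent $\alpha$ and $z_0=c_\infty$ in case (b2); the point $z_0$ is added to $Z$ if necessary. By Fatou's lemma and \eqref{alpha},
$$\tau_\infty\int F\le\pi-\frac\delta8<\pi\Big(1-\frac\alpha2\Big).$$
Hence $\tau_\infty=0$. Moreover $F\equiv1$ in case (b1), and $F$ is a positive multiple of $|z-c_\infty|^{-\alpha}$ in case (b2). In neither case is $F$ integrable. As $\tau=E$ would imply $\int|u|^2\le1$, we have $\tau<E$ for large indices. By (a) and (d), $p_\infty$ is not constant and $\beta_\infty$ is constant.

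\smallskip
\emph{First case: $\mu$ is bounded.} Then $F$ is continuous on $\C$, which excludes (b2). So $|u_\infty|\equiv1$, and $p_\infty$ has degree $1$ by (b). Therefore $S_\infty$ is a polynomial of degree $1$. The quartic of $u_\infty$ vanishes and $\tau_\infty=0$, so $f=\overline{\partial_{\bz}u_\infty/u_\infty}$ is entire. By \eqref{Su} it satisfies $f'+f^2=-S_\infty$. Lemma \ref{local} gives $|f|\le C(1+|z|)^{1/2}$, so $f$ is constant. Then $S_\infty$ is constant, a contradiction.

\smallskip
\emph{Second case: $\mu\to\infty$.} By \eqref{square} and (b), $\sigma_\infty=B_\infty(z-c_\infty)$ with $B_\infty\ne0$, and (b2) holds. Write $p=B^2(z-c')^2+p(c')$ with $B\to B_\infty$. On a fixed annulus around $c_\infty$ the root $\sigma$ is single-valued, and
$$\oint\sigma\,dz=\pi i\,\frac{p(c')}B .$$
We continue $\phi$ once around the annulus and apply step 6 on a finite chain of disks. Since $u$ and $\sigma$ are single-valued, $v_+$ gets multiplied by $\exp\big(2\pi i\Re(\mu p(c')/B)\big)$.

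The monodromy of the limit can also be computed directly. Write $V_+=\sqrt Fe^{i\vartheta}$ and $z-c_\infty=\varrho e^{i\varphi}$. The last equation of \eqref{limit} reads
$$(\varrho\partial_\varrho+i\partial_\varphi)\big(\log\sqrt F+i\vartheta\big)=-\overline{(1+\beta_\infty/B_\infty)} .$$
Since $\varrho\partial_\varrho\log\sqrt F=-\alpha/2$, its real part gives $\partial_\varphi\vartheta=1+\Re(\beta_\infty/B_\infty)-\alpha/2$. Comparing the two monodromies, and using $\beta(c')\to\beta_\infty$ from (d), we find in $\R/\Z$
$$\frac\alpha2=\lim\Re\frac{\beta(c')-\mu p(c')}B=\lim\Re\frac{S(c')}{\mu B}.$$
Now $c=x+rc'$ lies in $\D_R$, $S(c')=r^2s(c)$, and $\mu^2B^2=-r^4P''/2$. The right-hand side is therefore $\pm\gamma_\infty$, which contradicts \eqref{alpha}.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of theorem \ref{main2}]
Let $E=\int_\D|\kappa|^2\le\pi-\delta/8$. We may assume $E>0$. Put $d(z)=\frac34-|z|$ and
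$$M=\max\Big(\Lambda,\ \sup_{\D_{3/4}}d^2|s|^{1/2},\ \sup_{\D_{3/4}}\frac{d^3|\kappa|^2}E\Big)<\infty .$$
Fix $z\in\D_{3/4}$ and write $d=d(z)$. On $\overline\D_{d/2}(z)$ we have $|s|\le16M^2/d^4$ and $|\kappa|^2\le8EM/d^3$. Let $R^2=2M/d\ge4$ and $\rho=d/(2R)$, so that $\rho^2=d^3/(8M)$. The rescaling \eqref{scale} centered at $z$ gives a solution on $\overline\D_R$ which satisfies \eqref{H}. Since $R^2\ge M$, proposition \ref{key} yields
\begin{equation}\label{kM}
\frac{d^3|\kappa(z)|^2}E\le C(\delta)\frac M{\log M}.
\end{equation}
Next we use \eqref{P0} for the rescaled solution, and the subharmonicity of $|P_0|^{1/2}$. This gives
$$|s(z)|^{1/2}\le\frac C{d^2}\int_{\D_{d/4}(z)}|s|^{1/2}+C\frac{R^{1/2}}\rho ,$$
and hence $d^2|s(z)|^{1/2}\le C\Lambda+CM^{3/4}$. Taking suprema over $z$,
$$M\le C\Lambda+CM^{3/4}+C(\delta)\frac M{\log M}.$$
Thus $\Lambda\le M\le C(\delta)\Lambda$, and \eqref{kM} on $\D_{1/2}$ is the estimate \eqref{est}.
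\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
It suffices to show that $\int_{\D_{3/4}}|s|^{1/2}\le C\Lambda$. With $h=He^\lambda$, the Gauss equation is $\Delta\lambda=4|\kappa|^2-h^2$. Testing it against a cutoff function gives $\int_{\D_{7/8}}h^2\le C\Lambda$, and then $\int_{\D_{7/8}}|\Delta\lambda|\le C\Lambda$.

On $\D_{7/8}$ we can therefore write $\lambda_z=\T(\mathbf 1_{\D_{7/8}}\lambda_{z\bz})+f$, where $f$ is holomorphic with $L^1$-norm at most $C\Lambda$. The Calder\'on--Zygmund operator $\partial_z\T$ maps $L^1$ to $L^{1,\infty}$. So $\|\lambda_{zz}\|_{L^{1,\infty}(\D_{3/4})}\le C\Lambda$, and $\int_{\D_{3/4}}|\lambda_{zz}|^{1/2}\le C\Lambda^{1/2}$. We conclude with the inequality $|s|^{1/2}\le|\lambda_{zz}|^{1/2}+|\lambda_z|+|h\kappa|^{1/2}$.
\end{proof}

\subsection{Perturbing Umbilic Immersions}\label{perturb}

Our examples, apart from Enneper's surface, are perturbations of locally univalent functions with polynomial Schwarzian derivative, a class studied by R. Nevanlinna \cite{Ne}.

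Let $s_0$ be a polynomial. Let $u_1,u_2$ be entire solutions of $u''+s_0u=0$ whose Wronskian has modulus $1$, and put $w=|u_1|^2-|u_2|^2$. Both $w$ and $w_z$ are annihilated by $\partial_{\bz}^2+\bar s_0$, and
$$ww_{z\bz}-w_zw_{\bz}=-1 .$$
Whenever the integrals converge, define
$$\mathcal Gf:=w\,\T(w_zf)-w_z\,\T(wf).$$
Then $(\mathcal Gf)_{\bz}=w_{\bz}\T(w_zf)-w_{z\bz}\T(wf)$, and differentiating once more,
$$(\partial_{\bz}^2+\bar s_0)\,\mathcal Gf=f .$$
On a domain which is either a disk or $\C$, with integrands extended by zero, set
$$\mathcal B(\kappa)=\T(\bar\kappa\kappa_z+3\kappa\bar\kappa_z),\qquad\mathcal N(\kappa)=-\mathcal G\big(\overline{\mathcal B(\kappa)}\,\kappa\big).$$
Suppose that $X$ is a Banach space of $C^1$ functions containing $w$, on which the real trilinear map underlying $\mathcal N$ is bounded. For small $\epsilon>0$, the contraction principle gives $\kappa^\epsilon\in X$ with
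\begin{equation}\label{fixed}
\kappa^\epsilon=\epsilon w+\mathcal N(\kappa^\epsilon),\qquad\|\kappa^\epsilon-\epsilon w\|_X=O(\epsilon^3).
\end{equation}
The pair $(\kappa^\epsilon,s_0+\mathcal B(\kappa^\epsilon))$ solves \eqref{S}, and is smooth by elliptic regularity. Proposition \ref{BPP} turns it into a conformal Willmore immersion $\Phi^\epsilon$.

\begin{proof}[Proof of theorem \ref{sharp}]
(1) Enneper's minimal surface $\Phi=\Re\big(z-\frac{z^3}3,\,i(z+\frac{z^3}3),\,z^2\big)$ has $e^\lambda=1+|z|^2$ and $|\kappa|=(1+|z|^2)^{-1}$. The disks $\Phi_k=\Phi(k\,\cdot)$ have energy $8\pi k^2/(1+k^2)$, and satisfy $|\nabla\lambda_k|\le2/|z|$ and $|\kappa_k(0)|=k$.

(2) Let $\psi(z)=\int_0^ze^{-t^2}dt$. The planar immersion $\Phi^0=(\Re\psi,\Im\psi,0)$ has $\lambda^0=-\Re z^2$ and invariants $(0,s_0)$, where $s_0=-1-z^2$. The functions $u_{1,2}=\frac1{\sqrt2}e^{z^2/2}(1\mp i\psi)$ solve $u''+s_0u=0$ and have Wronskian $i$. Integrating from $0$ to $x$ and then vertically, we find
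$$w(x+iy)=2e^{x^2-y^2}\Im\psi(x+iy)=2\int_0^ye^{t^2-y^2}\cos(2xt)\,dt .$$
The inequality $t^2-y^2\le-|y|(|y|-|t|)$ gives $|w|\le2\min(|y|,1/|y|)$. The second mean value theorem gives $|w|\le2/|x|$. Hence $|w|\le C/(1+|z|)$, while $w(i)>0$.

Let $R^2=\Lambda/10\ge5$ and $X=C^1(\overline\D_{2R})$. The operator $\T$ preserves $L^\infty(\D_{2R})$, and $\mathcal G$ maps this space into $W^{2,4}_\loc(\C)$. So $\mathcal N$ is bounded on $X$, and \eqref{fixed} applies. As $\epsilon\to0$, the coefficients of the frame equations converge uniformly to those of $\Phi^0$. If we use the initial frame of $\Phi^0$, then $\Phi^\epsilon\to\Phi^0$ in $C^2(\overline\D_R)$.

Put $\Phi=\Phi^\epsilon(R\,\cdot)$. For small $\epsilon$ we have $|\nabla\lambda|\le3R^2\le\Lambda/\pi$ on $\D$ and $\int_\D|\nabla\n|^2\le\varepsilon$. By \eqref{fixed}, the Hopf differential of $\Phi$ also satisfies
$$|\kappa(i/R)|\ge\tfrac12R\,\epsilon\,w(i),\qquad\|\kappa\|_{L^2(\D)}\le2\epsilon\|w\|_{L^2(\D_R)}\le C\epsilon\sqrt{\log R}.$$
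As $i/R\in\D_{1/2}$, this proves the claim.
\end{proof}

\subsection{Willmore Planes of Small Energy}

\begin{proof}[Proof of theorem \ref{entire}]
We apply section \ref{perturb} on $\C$, with $s_0=-z^4$. Write $\langle z\rangle=1+|z|$ and $\xi=e^{i\pi/3}$. In terms of modified Bessel functions, let
$$u_1=\sqrt z\,I_{-1/6}(z^3/3),\qquad u_2=\sqrt z\,I_{1/6}(z^3/3),$$
both multiplied by the same constant so as to normalize the Wronskian. These are entire solutions of $u''=z^4u$, with $u_1(\xi z)=u_1(z)$, $u_2(\xi z)=\xi u_2(z)$ and $u_1(0)\ne0=u_2(0)$. Thus $w(\xi z)=w(z)$ and $w(0)>0$.

We recall (see \cite{Ol}) that $I_{-\nu}-I_\nu=\frac2\pi\sin(\nu\pi)K_\nu$, and that for $|\zeta|\ge1$ and $|\arg\zeta|\le\pi/2$,
$$|I_{\pm\nu}(\zeta)|\le C|\zeta|^{-1/2}e^{\Re\zeta},\qquad|K_\nu(\zeta)|\le C|\zeta|^{-1/2}e^{-\Re\zeta}.$$
Since $w=\Re\big((u_1+u_2)\overline{(u_1-u_2)}\big)$, the exponentials cancel. We get $|w|\le C\langle z\rangle^{-2}$ for $|\arg z|\le\pi/6$, and then on all of $\C$ by symmetry. Lemma \ref{local}, at scale comparable to $\langle z\rangle^{-2}$, gives $|\nabla w|\le C$. Thus $w$ belongs to
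$$X=\Big\{\kappa\in C^1(\C):\ \kappa(\xi z)=\kappa(z),\quad\|\kappa\|_X:=\sup_\C\big(\langle z\rangle^2|\kappa|+|\nabla\kappa|\big)<\infty\Big\}.$$

We check that $\mathcal N$ is bounded on $X$. To lighten notation we take its three arguments equal to $\kappa$, with $\|\kappa\|_X\le1$; the estimates are the same for distinct arguments. We use two elementary bounds. If $|f|\le\langle z\rangle^{-2}$, then $|\T f|\le C\langle z\rangle^{-1/2}$. If $|f|\le\langle z\rangle^{-5/2}$, then $|\T f|\le C\langle z\rangle^{-1}$.

The first bound shows that $f=\overline{\mathcal B(\kappa)}\kappa$ satisfies $|f|\le C\langle z\rangle^{-5/2}$. The second then gives $|\T(w_zf)|\le C$. Under the rotation $z\mapsto\xi z$, both $\partial_z$ and $\T$ lower the character by one power of $\xi$. Hence $f(\xi z)=\xi^2f(z)$, and $\mathcal Gf$ is invariant. The same symmetry gives $\int_\C wf=0$, and therefore
$$z\,\T(wf)=\T(zwf)=O(\langle z\rangle^{-1}).$$
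It follows that $|\T(wf)|\le C\langle z\rangle^{-2}$ and $|\mathcal Gf|\le C\langle z\rangle^{-2}$. Finally $(\mathcal Gf)_{\bz\bz}=\bz^4\mathcal Gf+f=O(\langle z\rangle^2)$. Interior estimates on disks of radius $\rho=\langle z\rangle^{-2}$ show that $\mathcal Gf$ is $C^1$, with
$$|\nabla\mathcal Gf(z)|\le C\rho^{-1}\sup_{\D_\rho(z)}|\mathcal Gf|+C\rho\sup_{\D_\rho(z)}|(\mathcal Gf)_{\bz\bz}|\le C .$$

We may now use \eqref{fixed}. It provides conformal Willmore immersions $\Phi^\epsilon:\C\to\R^3$ with $\kappa^\epsilon(0)=\epsilon w(0)+O(\epsilon^3)\ne0$ and $\int_\C|\kappa^\epsilon|^2\le C\epsilon^2$. The last assertion of the theorem follows from \eqref{scale}.
\end{proof}

\section{Applications}

\subsection{Proof of Corollary \ref{lorentz}: Lorentzian \texorpdfstring{$\varepsilon$}{epsilon}-regularity}

\begin{proof}
The conformal Gauss map of a Willmore immersion is weakly conformal and harmonic, and $\langle\nabla Y,\nabla Y\rangle_{4,1}=|\Ar e^{-\lambda}|^2$ (see \cite{Br,BLM}). The estimate is therefore the square of \eqref{est}. The conformal Gauss maps of the disks in theorem \ref{entire} prove the last assertion.
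\end{proof}

\subsection{Proof of Corollary \ref{gap}: Gap for Willmore Planes}

\begin{proof}
Fix $\eta>0$. For arbitrarily large $R$, the disk $\Phi(R\,\cdot)$ satisfies \eqref{lambda} with $\Lambda=\eta R^2\log R$, and it satisfies \eqref{energy} with a $\delta$ independent of $R$ and $\eta$. For large $R$ we have $\Lambda/\log\Lambda\le\eta R^2$. Theorem \ref{main1} then gives $|\Ar e^{-\lambda}|^2\le C(\delta)\eta$ on $\D_{R/2}$. We let $R\to\infty$, and then $\eta\to0$.
\end{proof}

\section*{Appendix}

\subsection*{The System \eqref{S} in Euclidean Terms}

We check the normalizations in \eqref{defks} and \eqref{S}. With $h=He^\lambda$, the Gauss, Codazzi and Willmore equations read
$$\lambda_{z\bz}=|\kappa|^2-\tfrac14h^2,\qquad\kappa_{\bz}+\lambda_{\bz}\kappa=\tfrac12e^\lambda H_z,\qquad H_{z\bz}+2|\kappa|^2H=0 .$$
Applying $\partial_{\bz}-\lambda_{\bz}$ to the second one gives
$$\kappa_{\bz\bz}+\bar s\kappa=\tfrac12e^\lambda\big(H_{z\bz}+2|\kappa|^2H\big),$$
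so the first equation of \eqref{S} is the Willmore equation. Next,
$$s_{\bz}=(\partial_z-2\lambda_z)\big(|\kappa|^2-\tfrac14h^2\big)+h_{\bz}\kappa+h\kappa_{\bz}.$$
Substituting $h_z=\lambda_zh+2\kappa_{\bz}+2\lambda_{\bz}\kappa$ and its conjugate leaves $s_{\bz}=(|\kappa|^2)_z+2\kappa\bar\kappa_z$, which is the second equation.

\subsection*{Holomorphy of the Quartic}

By \eqref{S},
$$Q_{\bz}=\kappa\kappa_{z\bz\bz}-\kappa_z\kappa_{\bz\bz}+(\kappa^3\bar\kappa)_{\bz}=-\kappa^2\,\overline{s_{\bz}}+\kappa^2\big(3\bar\kappa\kappa_{\bz}+\kappa\bar\kappa_{\bz}\big)=0 .$$

\end{document}
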